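# The SIRS process contains a contact process: short proofs of the limit theorems for the contact process with temporary immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mountford, Santos, Terra and Vares recently studied the SIRS process on $\mathbb Z$ with fast loss of immunity. They proved survival, a law of large numbers and a functional central limit theorem for the front, convergence as seen from the front, and complete convergence. We give a short proof of all these results, with an explicit threshold. The main idea is a one-step look-ahead in the graphical construction, which places an ordinary supercritical contact process inside the infected set.

## 1. Introduction

The contact process with temporary immunity, or SIRS process, is the Markov process $(\xi_t)$ on $\{-1,0,1\}^{\mathbb Z}$ with the following transitions.

- A susceptible site (state $0$) becomes infected (state $1$) at rate $\lambda$ times its number of infected neighbours.
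- An infected site becomes immune (state $-1$) at rate $1$.
- An immune site becomes susceptible at rate $\mu$.

The process is not attractive. Write $I_t$ for the infected set and $\tau=\inf\{t:I_t=\varnothing\}$. The *front* is $r_t=\sup I_t$, and $\Xi_t=\xi_t(r_t+\cdot)$ is the configuration seen from it. Let $\mathcal X$ be the set of configurations with infinitely many infected sites and front at $0$. Let $\mathbf 0$ be the all-susceptible configuration. Let $\lambda_c$ and $\alpha(\cdot)$ be the critical value and the edge speed of the ordinary contact process on $\mathbb Z$.

**Theorem.** *Let $\lambda>\lambda_c$ and*
$$\mu>\frac{\lambda(2\lambda+1)}{\lambda-\lambda_c},\qquad\text{that is,}\qquad \lambda_*:=\lambda\Big(1-\frac{2\lambda+1}{\mu}\Big)>\lambda_c .$$

**(a)** *Started from a nonempty infected set, with all other sites susceptible, the process survives with positive probability.*

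**(b)** *There is $v=v(\lambda,\mu)$ such that $r_t/t\to v$ almost surely for every $\xi_0\in\mathcal X$. If $\xi_0=\mathbf 1_{(-\infty,0]}$, the convergence also holds in $L^1$. Moreover $0<\alpha(\lambda_*)\le v\le\alpha(\lambda)$, and $v\to\alpha(\lambda)$ as $\mu\to\infty$.*

**(c)** *There is $\sigma^2\in(0,\infty)$ such that, for every $\xi_0\in\mathcal X$, the process $\big((r_{nt}-vnt)/\sqrt n\big)_{t\ge0}$ converges in law, in the Skorokhod $J_1$ topology, to Brownian motion with variance $\sigma^2$.*

**(d)** *The process $(\Xi_t)$ has a unique invariant law $\nu^{\mathrm e}$ on $\mathcal X$. For every local function $f$, $\mathbb Ef(\Xi_t)\to\nu^{\mathrm e}(f)$ uniformly in $\xi_0\in\mathcal X$.*

**(e)** *There is a translation-invariant invariant law $\nu$, carried by configurations with infinitely many infected sites, such that for every initial configuration*
$$\mathbb P(\xi_t\in\cdot)\Longrightarrow \mathbb P(\tau<\infty)\,\delta_{\mathbf 0}+\mathbb P(\tau=\infty)\,\nu .$$
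*If $\mathbb P(\tau=\infty)>0$, then also $\mathbb P(\xi_t\in\cdot\mid\tau=\infty)\Rightarrow\nu$.*

### Previous results

The model goes back to Durrett and Neuhauser [4]. Andjel and Schinazi [1] obtained nontrivial invariant laws and introduced an auxiliary process in which every recovery mark blocks its site for a while. Lam and Nguyen [10] use a similar lower bound, and remark that a block argument gives survival on $\mathbb Z$ when both rates are large.

For $\lambda>\lambda_c$ and $\mu$ above an unspecified $\mu_0(\lambda)$, the limit theorems above and survival are due to Mountford, Santos, Terra and Vares [12, Theorems 1.2, 1.3, 1.5–1.7 and Proposition 1.4]. Theirs is the only proof I know of. It runs a block construction for the auxiliary process of [1], with a cutoff and a Peierls argument to handle long blocking intervals. It builds regeneration times from prepared trials, leftmost infinite paths and a conditioned one-sided environment. The two convergence theorems then use exact couplings of renewal processes and of space-time random walks.

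### What is new

1. **An exact comparison** (Lemma 1). The infected set contains an ordinary contact process with parameter $\lambda_*$. This replaces the auxiliary process, the block construction and the Peierls argument.
2. **Regeneration defined by its effect** (Section 5). A break time is an integer time after which the motion of the front does not depend on the configuration. The renewal property then follows from one identity between events.
3. **Convergence without renewal theory** (Sections 4 and 6). Parts (d) and (e) are proved by direct couplings.

The explicit threshold, the explicit lower bound on $v$, the uniformity in (d) and the arbitrary initial immunities in (e) are by-products. Section 7 gives a short proof of a stronger form of the remaining theorem of [12], an extinction criterion.

Several ideas are borrowed. Shielding by an infected path is classical for the contact process, and is applied to this model in [12]. Break times are due to Kuczek [9], and our identity (2) is an instance of the condition isolated by Foss and Zachary [5]. The restart coupling in Section 4 is in the spirit of Galves and Presutti [6]. Broman [2] compared contact processes in an autonomous random environment with ordinary ones, by a different method.

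### Facts used

Apart from general probability theory, we use only the following textbook facts about the ordinary contact process $(\eta_t)$ with parameter $\beta>\lambda_c$. See [11, Chapter VI, §§1–3] and [3].

- **(C1)** If $\eta_0=(-\infty,0]$, then $\max\eta_t/t\to\alpha(\beta)>0$ almost surely and in $L^1$. The function $\alpha$ is continuous on $(\lambda_c,\infty)$.
- **(C2)** If $\eta_0=\{0\}$, the process survives with positive probability. The probability that it dies at a finite time larger than $t$ is at most $Ce^{-ct}$. Almost surely on survival, $\min\eta_t\to-\infty$, $\max\eta_t\to\infty$ and $|\eta_t|\to\infty$.
- **(C3)** If $\eta_0=\mathbb Z$, then $\eta_t$ stochastically dominates the upper invariant measure, which is carried by infinite sets.

Throughout, $C$ and $c$ are positive constants that may change from line to line.

## 2. A contact process inside the SIRS process

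The hypothesis implies $\mu>2\lambda+1$, so
$$q=\frac{2\lambda}{\mu}\qquad\text{and}\qquad p=\frac1{\mu-2\lambda}$$
lie in $(0,1)$. Give each site a *gate*, which is open or closed, and an independent Poisson clock of rate $\mu$. Each ring of a clock carries three independent labels:

- a *pointer* to a uniformly chosen neighbour;
- a *cross*, present with probability $p$;
- a *new gate* value, open with probability $q$, which replaces the site's *old gate* value.

The ring times and these labels are the *marks*, denoted by $\omega$. A *state* is a configuration together with the values of all gates. When a site rings, it is updated as follows.

> If immune, it becomes susceptible.
>
> If susceptible, it becomes infected provided the **old** gate is open and the pointer points to an infected site.
>
> If infected, it becomes immune provided there is a cross and the **new** gate is closed.

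For each $t$, almost surely, infinitely many sites on each side of the origin are *silent*, meaning that they do not ring in $[0,t]$. They cut $\mathbb Z$ into finite intervals that evolve separately up to time $t$. So the process is defined simultaneously for all initial states.

The rules are designed so that

$$\text{a site that has already rung, and whose gate is open, is not immune.}\tag{1}$$

The same marks and gates drive a set-valued process $\eta_t$.

> At a ring with a cross, the site is removed from $\eta$. At a ring without a cross, it is added to $\eta$ provided the old gate is open and the pointer points into $\eta$.

Whenever we compute probabilities, the initial gates are open with probability $q$, independently of each other and of everything else.

**Lemma 1.** *The process $(\xi_t)$ is the SIRS process with parameters $\lambda,\mu$. The process $(\eta_t)$ is the contact process with parameter $\lambda_*$, run at speed $\mu p>1$. If $\eta_0\subset I_0$ and no site is initially immune, then $\eta_t\subset I_t$ for all $t$.*

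*Proof.* Condition on the ring times. In each finite interval between silent sites, go through the rings in order, and reveal a label only when the rule for $\xi$ reads it. A susceptible site reads its pointer and old gate. An infected site reads its cross and new gate. An immune site reads nothing.

No label is read twice. Indeed, a gate value could be read twice only if its site were infected just before one ring and susceptible just before the next. But passing from infected to susceptible takes two rings.

Hence each update uses fresh labels. Given all earlier updates, a ringing site changes as follows:

- if immune, it becomes susceptible with probability $1$;
- if susceptible with $n$ infected neighbours, it becomes infected with probability $qn/2=\lambda n/\mu$;
- if infected, it becomes immune with probability $p(1-q)=1/\mu$.

The clocks have rate $\mu$, so these are the SIRS dynamics.

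Next, the triples (old gate, pointer, cross) at the successive rings of a site are i.i.d., and different sites are independent. By Poisson thinning, $\eta$ is driven by independent Poisson processes: deaths at rate $\mu p$, and infection arrows at rate $\mu(1-p)q/2=\lambda(1-p)$ on each directed edge. The ratio $\lambda(1-p)/(\mu p)$ equals $\lambda_*$.

Finally, each ring preserves the inclusion. A site leaves $I$ only at a cross, which also removes it from $\eta$. A site that joins $\eta$ has no cross, has an open old gate, and points to an infected site. It is not immune, by (1) and the assumption on $\xi_0$. So it is infected after the ring. ∎

**Part (a)** follows from Lemma 1 and (C2).

## 3. Shielding

From now on $\eta_0=\{0\}$ unless stated otherwise. Put $\ell_t=\min\eta_t$ and $\rho_t=\max\eta_t$. We want an event, depending only on the marks, on which $\eta$ survives and screens off an arbitrary initial state. Initial gates and initial immunities matter only at the first ring of each site, so we ask that these rings come too early to be used.

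The *cone* $[L_t,R_t]$ starts from $\{0\}$ and *absorbs* an adjacent site whenever that site rings and points into the cone. Thus $R_t$ and $-L_t$ are Poisson processes of rate $\mu/2$, and $\eta_t\subset[L_t,R_t]$. If the initial front is at $0$, then $r_t\le R_t$ for all $t$.

Let $T$ be the first time at which either $\eta$ is empty or the cone absorbs a site at that site's first ring. Put
$$G=\{T=\infty\}.$$
Before $T$, the only first ring that can occur in the cone is that of the origin. Just before that ring the origin is still in $\eta$, so its old gate is irrelevant. Therefore $T$ and $(\eta_t)_{t<T}$ are functions of the marks alone, and $T$ is a stopping time.

**Lemma 2.** *We have $\mathbb P(G)>0$ and $\mathbb P(t<T<\infty)\le Ce^{-ct}$.*

*Proof.* If $y>0$ is absorbed at its first ring, then it does not ring before the cone reaches $y-1$. That time is a sum of $y-1$ independent exponential variables of rate $\mu/2$, and it is independent of the clock at $y$. With the symmetric argument for $y<0$, a site $y\ne0$ is absorbed at its first ring with probability at most $3^{1-|y|}$. Also, its first ring comes after time $t$ with probability $e^{-\mu t}$. By (C2),
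$$\mathbb P(t<T<\infty)\le Ce^{-ct}+\sum_{y\neq0}\min\{3^{1-|y|},e^{-\mu t}\}\le Ce^{-ct}+Ce^{-\mu t/2}.$$

Let $F_k$ be the event that, during $[0,1]$, the origin does not ring, every site with $0<|y|\le k$ rings, and no ring at $\pm1$ points to $0$. It has positive probability. It is independent of the gates at time $1$, which are again i.i.d., and of the later marks. On $F_k$, both $\eta$ and the cone equal $\{0\}$ at time $1$, and the sites with $0<|y|\le k$ have had their first ring. Hence
$$\mathbb P(G\mid F_k)\ge\mathbb P(\eta\text{ survives})-\sum_{|y|>k}3^{1-|y|},$$
which is positive for large $k$. ∎

The next lemma is deterministic.

**Lemma 3.** *Fix the marks and a time $t<T$.*

*(i) For all initial states in which $0$ is infected, $\eta_t\subset I_t$, and the restriction of $\xi_t$ to $[\ell_t,\rho_t]$ is the same.*

*(ii) For all initial states with front at $0$, the restriction of $\xi_t$ to $[\ell_t,R_t]$ is the same. In particular $r_t\in[\rho_t,R_t]$ is the same. Every site to the right of $R_t$ that has rung is susceptible.*

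*Proof.* Use induction over the finitely many rings in the cone up to time $t$, including the rings by which it grows. At the first ring of the origin, the origin is infected and its old gate is irrelevant. At each of the other rings, the old gate is determined by the marks and (1) applies. So $\eta_t\subset I_t$, exactly as in Lemma 1.

(i) An update looks at a neighbour only if the ringing site is susceptible. The endpoints of $[\ell,\rho]$ are infected, so updates in this interval never look outside it. The interval grows only by gaining an adjacent site of $\eta$, and that site is infected whatever the initial state.

(ii) A site to the right of the cone has never been infected, so it is susceptible once it has rung. In particular, a site absorbed on the right before $T$ is susceptible just before its absorption. The induction in (i) now applies to $[\ell,R]$. Indeed, the only outside site that an update can look at lies to the right of the cone, and is not infected. ∎

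Now let $\xi_0\in\mathcal X$. For each $t$, infinitely many initially infected sites are silent. So $r_t$ is finite and $\Xi_t\in\mathcal X$ for all $t$, almost surely.

Let $\mathcal F_n$ be generated by the initial state and the marks up to time $n$. Let $\omega^n$ denote the marks after time $n$, translated so that $(r_n,n)$ becomes $(0,0)$. Then $\omega^n$ is independent of $\mathcal F_n$ and has the law of $\omega$.

**Lemma 4.** *There is a random integer $S\ge1$ such that $\omega^S\in G$, $\mathbb P(S>t)\le Ce^{-ct}$, and the law of $(S,\omega^S)$ does not depend on $\xi_0\in\mathcal X$.*

*Proof.* Put $S_0=1$ and $S_{j+1}=S_j+\lceil T(\omega^{S_j})\rceil$ as long as $S_j<\infty$. These are stopping times. Given the past up to a finite $S_j$, the marks $\omega^{S_j}$ have the law of $\omega$.

Let $S$ be the last finite $S_j$. Then $S-1$ is the sum of a geometric number of independent copies of $\lceil T\rceil$ conditioned to be finite. Moreover $\omega^S$ is independent of $S$ and has law $\mathbb P(\cdot\mid G)$. The tail bound follows from Lemma 2. ∎

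## 4. The process seen from the front: proof of (d)

Let $(P_t)$ be the semigroup of the Markov process $(\Xi_t)$ on $\mathcal X$. Let $f$ depend only on the sites in $[-m,m]$.

**Convergence.** By Lemma 4, any two processes started in $\mathcal X$ can be coupled to have the same pair $(S,\omega^S)$. Recentre each at its front at time $S$. From then on, they are driven by the same marks $\omega^S\in G$.

Put $u=t-S$, and compute $\eta_u$ and the cone from $\omega^S$. Almost surely, for all large $u$, we have $\rho_u-\ell_u>m$ and every site of $[0,R_u+m]$ has rung. The first claim is (C2). The second holds because $R_u=O(u)$, while by Borel–Cantelli the first ring at $y$ comes by time $O(\log y)$.

By Lemma 3(ii), the two values of $f(\Xi_t)$ therefore agree for all $t\ge W$, where $W<\infty$ is a function of $(S,\omega^S)$. The law of $W$ does not depend on the two initial configurations, so
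$$\sup_{\mathcal X}P_tf-\inf_{\mathcal X}P_tf\le2\|f\|_\infty\,\mathbb P(W>t)\longrightarrow0 .$$
By the Markov property, the supremum is nonincreasing in $t$ and the infimum is nondecreasing. So $P_tf$ converges uniformly to a constant $\nu^{\mathrm e}(f)$. These constants define a probability measure $\nu^{\mathrm e}$ on the compact set of configurations with front at $0$.

**The limit is carried by $\mathcal X$.** Fix $k$ and $\varepsilon>0$. Let $h$ be the indicator that $[-m,0]$ contains at least $k$ infected sites. By Lemma 3, $h(\Xi_t)=1$ whenever
$$u=t-S\ge0,\qquad |\eta_u|\ge k,\qquad R_u-L_u\le m .$$
By (C2), we can choose first $t$ and then $m$ so that this event has probability at least $1-\varepsilon$. Then $\nu^{\mathrm e}(h)\ge\inf_{\mathcal X}P_th\ge1-\varepsilon$. Hence $\nu^{\mathrm e}(\mathcal X)=1$.

**Invariance and uniqueness.** The function $P_sf$ is continuous on $\mathcal X$. To see this, fix $\xi_0\in\mathcal X$. Almost surely there are sites $x,y,z$, silent up to time $s$, such that $y$ is infected, $x<y-m$ and $z>R_s+m$. Every configuration in $\mathcal X$ that agrees with $\xi_0$ on $[x,z]$ then gives the same value of $f(\Xi_s)$. Continuity follows by dominated convergence.

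Since $\nu^{\mathrm e}(\mathcal X)=1$, the weak convergence holds on $\mathcal X$ itself. Thus $\nu^{\mathrm e}(P_sf)=\lim_tP_tP_sf(\xi_0)=\nu^{\mathrm e}(f)$. Finally, any invariant law $\pi$ on $\mathcal X$ satisfies $\pi(f)=\pi(P_tf)\to\nu^{\mathrm e}(f)$. ∎

## 5. The motion of the front: proof of (b) and (c)

**Break times.** Define the following sets of marks:
$$A_n=\{\text{the path }(r_t)_{t\le n}\text{ is the same for all initial states with front at }0\},\qquad B=\bigcap_nA_n .$$
They are measurable, because the silent sites make it enough to test countably many initial states. Lemma 3(ii) gives $G\subset B$. So $\mathbb P(B)>0$, and we may put $Q=\mathbb P(\cdot\mid B)$.

Fix $\xi_0\in\mathcal X$. Call an integer $n\ge0$ a *break time* if $\omega^n\in B$. For $0\le m<n$,

$$\text{if }\omega^n\in B,\quad\text{then}\qquad\omega^m\in B\iff\omega^m\in A_{n-m}.\tag{2}$$

One direction is trivial. For the other, suppose $\omega^m\in A_{n-m}$. Then every process started at time $m$ with front at $r_m$ follows the actual front until time $n$. All these processes have their front at $r_n$ at time $n$. Since $\omega^n\in B$, their fronts agree forever.

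**Independence.** Let $K$ be the first positive break time, so that $K\le S$. The event
$$H_n=\{\omega^m\notin A_{n-m}\text{ for all }1\le m<n\}$$
belongs to $\mathcal F_n$, as does $A_n$. By (2),
$$\{K=n\}=H_n\cap\{\omega^n\in B\},\qquad B\cap\{K=n\}=A_n\cap H_n\cap\{\omega^n\in B\}.\tag{3}$$
Recall that $\omega^n$ is independent of $\mathcal F_n$. So (3) shows that, under both $\mathbb P$ and $Q$, the marks $\omega^K$ have law $Q$ and are independent of $(K,(r_t)_{t\le K})$.

After a break time $n$, the increments of the front and all later break times are functions of $\omega^n$ alone. Let $K=K_1<K_2<\cdots$ be the positive break times. By induction, the pieces
$$\Big(K_{j+1}-K_j,\ (r_{K_j+t}-r_{K_j})_{0\le t\le K_{j+1}-K_j}\Big),\qquad j\ge1,$$
are i.i.d. Their law is that of $(K,(r_t)_{t\le K})$ under $Q$, which does not depend on $\xi_0$.

**Moments.** Put $M=\sup_{t\le K}|r_t|$. On $B$, the front equals that of the process started from a single infected site, so it stays in the cone. Hence
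$$Q(K>n)\le\frac{\mathbb P(S>n)}{\mathbb P(B)},\qquad Q(M>n)\le\frac{\mathbb P(S>n/\mu)+2\,\mathbb P(R_{n/\mu}>n)}{\mathbb P(B)} .$$
Both bounds decay exponentially, by Lemma 4 and because $R_{n/\mu}$ is Poisson with mean $n/2$.

**Limit theorems.** Put
$$v=\frac{\mathbb E_Q\,r_K}{\mathbb E_QK},\qquad \sigma^2=\frac{\mathbb E_Q(r_K-vK)^2}{\mathbb E_QK}<\infty .$$
The sequence $r_{K_j}-vK_j$ is a random walk with an almost surely finite starting point and centred, square-integrable steps. Also $K_j/j\to\mathbb E_QK$ almost surely. By the moment bounds, the largest oscillation of $r_t-vt$ over one of the first $n$ pieces is almost surely $o(\sqrt n)$.

The strong law of large numbers now gives $r_t/t\to v$ almost surely. Donsker's theorem, with the asymptotically linear time change $j\mapsto K_j$, gives the convergence in (c).

**The speed.** Take $\xi_0=\mathbf 1_{(-\infty,0]}$ and $\eta_0=(-\infty,0]$. Lemma 1 gives
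$$\max\eta_t\le r_t\le R_t .$$
Divided by $t$, both bounds converge almost surely and in $L^1$, the lower one by (C1). Hence $r_t/t\to v$ in $L^1$, and $v\ge\mu p\,\alpha(\lambda_*)\ge\alpha(\lambda_*)>0$.

In the usual Harris construction, immunity only suppresses infections. So $I_t$ is also dominated by the contact process with parameter $\lambda$, and $v\le\alpha(\lambda)$. As $\mu\to\infty$ we have $\lambda_*\to\lambda$, and so $v\to\alpha(\lambda)$ by (C1).

**The variance.** If neither $0$ nor $1$ rings during $[0,1]$, then $A_1$ occurs and $r_1=0$. By (3), $Q(K=1,\ r_K=0)\ge e^{-2\mu}$. Therefore $\sigma^2\ge v^2e^{-2\mu}/\mathbb E_QK>0$. ∎

## 6. Complete convergence: proof of (e)

Call a site $y$ *good* if the marks, translated so that $y$ becomes the origin, lie in $G$. Let $g_y$ be the indicator of this event, and put
$$\varepsilon_k=\sup_{|J|\ge k}\mathbb P(J\text{ contains no good site}).$$
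The marks at different sites are i.i.d., so $\operatorname{Cov}(g_0,g_y)\to0$ as $|y|\to\infty$. The number of good sites in a set of size $k$ has mean $k\,\mathbb P(G)$. For every $m$, its variance is at most $k(2m+1)+k^2\sup_{|y|>m}|\operatorname{Cov}(g_0,g_y)|$. Chebyshev's inequality gives $\varepsilon_k\to0$.

Let $\bar\xi_t$ be the process started with all sites infected and driven by the same marks. Suppose $I_0$ contains a good site. By Lemma 3(i) and (C2), the process $\xi_t$ then survives and eventually agrees with $\bar\xi_t$ on any given finite set. So, for local $f$ and $|I_0|\ge k$,
$$\mathbb P(\tau<\infty)\le\varepsilon_k,\qquad\limsup_{t\to\infty}\big|\mathbb Ef(\xi_t)-\mathbb Ef(\bar\xi_t)\big|\le2\|f\|_\infty\,\varepsilon_k .\tag{4}$$

Let $\nu$ be a limit point, as $t\to\infty$, of $t^{-1}\int_0^t\mathbb P(\bar\xi_s\in\cdot)\,ds$. It is translation invariant, and it is invariant because the process is Feller. By Lemma 1 and (C3), its infected set dominates the upper invariant measure of a supercritical contact process, and so is almost surely infinite. Apply (4) for every $k$ and integrate over $\xi_0\sim\nu$. This gives
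$$\mathbb Ef(\bar\xi_t)\to\nu(f).\tag{5}$$

From any configuration with at most $k$ infected sites, the probability of extinction within one time unit is at least $[(1-e^{-1})e^{-2\lambda}]^k$. Hence, for any $\lambda,\mu>0$,
$$\tau<\infty\quad\text{almost surely on }\{\sup\nolimits_t|I_t|<\infty\}.\tag{6}$$

Now take any initial configuration, and let $U_k=\inf\{t:|I_t|\ge k\}$. On $\{\tau<\infty\}$ we have $\xi_t\to\mathbf 0$ almost surely. By (6), this covers the event $\{U_k=\infty\}$. On $\{U_k<\infty\}$, apply the strong Markov property at $U_k$, together with (4) and (5). We obtain
$$\limsup_{t\to\infty}\big|\mathbb Ef(\xi_t)-\mathbb P(U_k=\infty)f(\mathbf 0)-\mathbb P(U_k<\infty)\nu(f)\big|\le2\|f\|_\infty\,\varepsilon_k$$
and $0\le\mathbb P(U_k<\infty)-\mathbb P(\tau=\infty)\le\varepsilon_k$. Letting $k\to\infty$ proves the first assertion of (e). Subtracting the contribution of $\{\tau<\infty\}$ proves the second. The proof of the Theorem is complete. ∎

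## 7. The extinction criterion

Theorem 1.1 of [12] gives extinction from finite sets when $\frac{\lambda\mu}{1+\mu}\cdot\frac{1+2\lambda}{1+\lambda}<1$. The second factor can be dropped. The proof counts pairs of neighbours, as in the non-rigorous pair approximation of [8]. For earlier extinction results see [7].

**Proposition.** *Let $\lambda,\mu>0$ satisfy $\lambda\mu/(1+\mu)\le1$. If $I_0$ is finite, then $\tau<\infty$ almost surely.*

*Proof.* Put $a=\mu/(1+\mu)$. Give weight $1$ to each infected–susceptible edge, weight $a$ to every other edge with an infected endpoint, and weight $0$ to all remaining edges. Let $V_t$ be the total weight, so that $a|I_t|\le V_t\le2|I_t|$.

Recoveries and losses of immunity give drift $-1$ to the weight of an infected–susceptible edge. They give drift $-a+\mu(1-a)=0$ to an infected–immune edge, and drift $0$ to every other edge.

Infections occur at rate $\lambda$ along each infected–susceptible edge. Each one changes the weight of that edge by $a-1$. It raises the weight of the other edge at the newly infected site by at most $1$.

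So the drift of $V_t$ is at most $\lambda a-1\le0$ times the number of infected–susceptible edges. Thus $V_t$ is a nonnegative supermartingale, and $\sup_t|I_t|<\infty$ almost surely. Now apply (6). ∎
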